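\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bbeta}{\boldsymbol{\eta}}
\newcommand{\bZero}{\boldsymbol{0}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{A service system with packing constraints:\\ A short proof of the asymptotic optimality of GRAND($Z^p$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers of several types arrive at an infinite pool of identical servers, share servers subject to monotone packing constraints, and leave after service. The GRAND($Z^p$) algorithm sends each arrival to a server drawn uniformly from a list consisting of the occupied servers with room for it and $\lceil Z^p\rceil$ empty ones. Here $Z$ is the number of customers present, and its steady-state mean $r$ is the system scale. Stolyar and Zhong proved that this algorithm occupies the least possible number of servers, up to $o(r)$, when $1-1/(8\kappa)<p<1$, where $\kappa-1$ is the largest number of customers in one server.

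We give a short, self-contained proof of their theorem. It rests on one drift inequality, averaged over the stationary distribution, and uses no sample-path estimates. The same proof covers every $p\in(1/2,1)$, whatever the packing constraints, and bounds the mean optimality gap by $O(r/\log r)$.
\end{abstract}

\section{Introduction}

A data center places virtual machines on physical hosts as requests come in, and would like to keep few hosts running. Since virtual machines eventually terminate, this is a bin packing problem with departures. We consider its formulation as a service system \cite{St13}, in which the virtual machines are customers and the hosts are servers. The cost is the number of occupied servers in steady state.

The \emph{Greedy-Random} (GRAND) algorithms of Stolyar and Zhong \cite{SZ15} make almost no effort to pack well. They offer an arriving customer all occupied servers with room for it, along with some empty ones, and choose uniformly. In GRAND($Z^p$) the number of empty servers on offer is $\lceil Z^p\rceil$, where $Z$ counts the customers in the system. The main theorem of \cite{SZ21} says that, if $p<1$ is close enough to $1$, the scaled stationary state approaches the set of optimal packings as the system scale $r$ grows. The required closeness depends on the packing constraints.

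The \textbf{main contribution} of this paper is a short proof of that theorem. With no additional work, the proof applies to all $p\in(1/2,1)$ and gives a rate.

Let us explain where the saving comes from. The proof in \cite{SZ21} follows an entropy-like Lyapunov function along sample paths. The second derivatives of this function blow up when some server configuration is rare. One therefore shows first that the customer counts stay concentrated, and that every configuration stays plentiful, throughout polynomially long time intervals. One then builds an auxiliary process in which these properties are enforced, applies martingale estimates on many short intervals, and joins the intervals together.

We replace the entropy by a discrete version, built from $\log n!$ in place of $n\log n-n$. Its increments are logarithms of ratios of transition rates, so its drift can be bounded even when some configurations are absent. The drift has stationary mean zero, and this forces arrivals and departures to nearly balance between any two neighboring configurations. Near balance gives an approximate product form, and the product form supplies a dual certificate of near optimality. That every configuration is plentiful is now a by-product. The only probabilistic inputs are the balance equations of the chain and the Poisson distribution of the customer counts at a single time.

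\subsection{Brief Literature Review}

The model was introduced in \cite{St13}. That paper and \cite{SZ13} analyze greedy algorithms that track the number of servers in each configuration. Paper \cite{SZ15} introduces GRAND and proves that GRAND($aZ$), which offers $\lceil aZ\rceil$ empty servers, becomes optimal when first $r\to\infty$ and then $a\to0$. This is extended to heterogeneous servers in \cite{St17}. The closest work to ours is \cite{SZ21}, which contains the only earlier proof for GRAND($Z^p$) that we know of. Its theorem is applied to ranked servers in \cite{St24}, under the same restriction on $p$.

Several ingredients of our proof are borrowed. The entropy-like function, the product form, and the reading of dual variables from the exponents of the product form are from \cite{SZ15}. Tuning the entropy to $a=r^{p-1}$ is from \cite{SZ21}. Bounding stationary expectations through a drift inequality is a standard method \cite{GZ08}; see \cite{ESW24} for an application to another packing model. Our Lyapunov function is, up to a constant, minus the logarithm of a product of Poisson probabilities. The link between such functions and entropy is well known for chemical reaction networks \cite{ACGW15}. Finally, \eqref{eq-hell} below is the inequality commonly used to compare relative entropy with Hellinger distance. What we add is the drift bound of Lemma~\ref{lem-drift}, which needs no lower bounds on the configuration counts, and the observation that it suffices. No result of the cited papers is used in the proof.

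\subsection{Organization}

Section~\ref{sec-model} describes the model, and Section~\ref{sec-main} states the theorem. Section~\ref{sec-prelim} records some routine facts about the stationary distribution. The proof occupies Section~\ref{sec-proof}, and Section~\ref{sec-disc} comments on its limits.

\subsection{Basic Notation and Conventions}

Vectors are in bold, $\be_i$ is the $i$-th unit vector, and $d(\bx,U)$ is the Euclidean distance from $\bx$ to a set $U$. We write $\Rightarrow$ for convergence in distribution, and $\E[f;B]$ for the expectation of $f$ times the indicator of $B$.

The scale $r$ is always assumed large enough. The letter $C$ denotes a positive constant, which may change between occurrences. It may depend on $p$ and on the fixed model parameters, but not on $r$ or on the state. Likewise, $O(\cdot)$, $o(\cdot)$ and $\sim$ (ratio tending to $1$) refer to $r\to\infty$, and are \emph{uniform over the states under consideration}.

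\section{System Model}
\label{sec-model}

\subsection{Servers and Packing Constraints}

The model is that of \cite{SZ21}. Customers of type $i\in\{1,\dots,I\}$ arrive in a Poisson stream of rate $\lambda_i r$ and have exponential service times of rate $\mu_i$, where $\lambda_i,\mu_i>0$ are fixed. All streams and service times are independent. There are infinitely many servers. A customer enters one on arrival and stays there until its service ends.

The \emph{configuration} of a server is the vector $\bk\in\Z_+^I$ counting its customers by type. The allowed configurations form a finite set $\bar\ck$ that contains every $\be_i$ and is \emph{monotone}: if $\bk\in\bar\ck$ and $k_i\ge1$, then $\bk-\be_i\in\bar\ck$. Put $\ck=\bar\ck\setminus\{\bZero\}$. The set of \emph{edges} is $\cm=\{(\bk,i):\bk\in\ck,\ k_i\ge1\}$. An arrival along $(\bk,i)$ takes a server from $\bk-\be_i$ to $\bk$, and a departure along $(\bk,i)$ does the reverse.

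The state is $\bX=\{X_{\bk},\ \bk\in\ck\}$, where $X_{\bk}$ servers have configuration $\bk$. There are $Y_i=\sum_{\bk\in\ck}k_iX_{\bk}$ customers of type $i$, and $Z=\sum_iY_i$ in all. The number of occupied servers is $\sum_{\bk\in\ck}X_{\bk}\le Z$.

\subsection{The GRAND($Z^p$) Algorithm}

\begin{definition}[GRAND($Z^p$) \cite{SZ15,SZ21}]
In every state, $X_{\bZero}=\lceil Z^p\rceil$ empty servers are marked as zero-servers. A type-$i$ arrival chooses uniformly among the zero-servers and the occupied servers that have room for it. The number of choices is
\[
X_{(i)}=\sum_{\bk:\,(\bk,i)\in\cm}X_{\bk-\be_i}.
\]
If $Z=0$, the arrival takes an empty server.
\end{definition}

Setting $X_{\bZero}=1$ when $Z=0$ gives the same process, and we do so. Note that $X_{\bZero}$ is a function of the state and not one of its coordinates. Define
\[
\rho_i=\lambda_i/\mu_i,\qquad \theta_i=\theta_i(\bX)=\rho_i r/X_{(i)}.
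\]
The state evolves as a Markov chain, in which arrivals and departures along the edge $(\bk,i)$ have the respective rates
\begin{equation}\label{eq-rates}
v_{\bk,i}=\mu_i\theta_iX_{\bk-\be_i},\qquad w_{\bk,i}=\mu_ik_iX_{\bk}.
\end{equation}
Summing over the edges of a given type $i$, we have
\begin{equation}\label{eq-totals}
\sum_{\bk}v_{\bk,i}=\mu_i\rho_ir,\qquad \sum_{\bk}w_{\bk,i}=\mu_iY_i.
\end{equation}

\subsection{Asymptotic Regime}

We let $r\to\infty$, normalized so that $\sum_i\rho_i=1$. The counts $Y_i$ evolve as independent $M/M/\infty$ queues. Hence the empty state is reached from everywhere and is positive recurrent, and the chain has a unique stationary distribution $\pi$. Under $\pi$, each $Y_i$ is Poisson with mean $\rho_ir$, and $Z$ is Poisson with mean $r$. Let $\bX^r(\infty)$ have law $\pi$, and put $\bx^r(\infty)=\bX^r(\infty)/r$.

The benchmark is the linear program
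\[
L^*=\min_{\bx\in\cx}\sum_{\bk\in\ck}x_{\bk},\qquad
\cx=\Big\{\bx\in\R_+^{|\ck|}:\ \sum_{\bk\in\ck}k_ix_{\bk}=\rho_i\ \text{ for all } i\Big\}.
\]
Its set of optimal solutions is denoted by $\cx^*$. Under any placement algorithm $\E\,\bx^r(\infty)\in\cx$, so the mean number of occupied servers is at least $rL^*$.

\section{Main Result}
\label{sec-main}

\begin{thm}\label{thm-main}
Let $1/2<p<1$. Under GRAND($Z^p$), as $r\to\infty$,
\begin{equation}\label{eq-main}
d(\bx^r(\infty),\cx^*)\Rightarrow0.
\end{equation}
Moreover,
\begin{equation}\label{eq-mean}
0\le \E\sum_{\bk\in\ck}X^r_{\bk}(\infty)-rL^*\le \frac{Cr}{\log r}.
\end{equation}
\end{thm}

The theorem of \cite{SZ21} is \eqref{eq-main} for $1-1/(8\kappa)<p<1$, where $\kappa=1+\max_{\bk\in\ck}\sum_ik_i$. Since $\kappa\ge2$, that range lies within $(15/16,1)$, so Theorem~\ref{thm-main} contains it.

\section{Preliminaries}
\label{sec-prelim}

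From now on, $\pr$ and $\E$ refer to a state $\bX$ drawn from $\pi$. Fix an exponent $q$ with
\[
1/2<q<p.
\]
In particular, $1-p<q$.

\paragraph{Typical states.}
Let $\ct$ be the set of states such that $|Y_i-\rho_ir|\le r^q$ for all $i$. For $t=\pm r^{-1/2}$ we have $e^t-1-t\le t^2$, and so
\[
\E\, e^{t(Y_i-\rho_ir)}=\exp\big(\rho_ir(e^t-1-t)\big)\le e.
\]
Markov's inequality gives $\pr(\ct^c)\le 2eI\exp(-r^{q-1/2})$. Since $\E(r+Z)^6=O(r^6)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq-tail}
\E\big[(r+Z)^3;\ct^c\big]\to0.
\end{equation}

On $\ct$ we have $Z/r=1+O(r^{q-1})$. As $r^{-p}\le r^{q-1}$, it follows that
\begin{equation}\label{eq-zero}
\text{both}\quad X_{\bZero}/r^p\quad\text{and}\quad (X_{\bZero}+1)/r^p\quad\text{equal}\quad 1+O(r^{q-1})\qquad\text{on }\ct.
\end{equation}
Thus $r^p/2\le X_{\bZero}\le X_{(i)}\le X_{\bZero}+Z\le2r$ on $\ct$, and therefore
\begin{equation}\label{eq-theta}
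\rho_i/2\le\theta_i\le2r^{1-p}\qquad\text{on }\ct.
\end{equation}

\paragraph{The stationary drift is zero.}
Let $A$ be the generator matrix of the chain, so that the drift of a function $V$ is $AV(\bX)=\sum_{\bX'}A(\bX,\bX')V(\bX')$. Suppose that $|V|\le C(r+Z)^2$. The total jump rate is at most $C(r+Z)$ by \eqref{eq-totals}, and each jump changes $Z$ by one. Hence $\sum_{\bX'}|A(\bX,\bX')V(\bX')|\le C(r+Z)^3$, which has finite mean. We may therefore exchange the order of summation in $\E\,AV$ and use the balance equations $\pi A=0$. We obtain
\begin{equation}\label{eq-stat}
|AV|\le C(r+Z)^3\qquad\text{and}\qquad \E\,AV=0.
\end{equation}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

We measure the imbalance between arrivals and departures along the edges by
\[
D(\bX)=\sum_{(\bk,i)\in\cm}\mu_i\Big(\sqrt{k_i(X_{\bk}+1)}-\sqrt{\theta_iX_{\bk-\be_i}}\Big)^2.
\]
Subsection~\ref{ssec-drift} exhibits a function whose drift is at most $-D$ plus a small error. Subsection~\ref{ssec-opt} shows that a typical state with small $D$ is nearly optimal. Both statements are deterministic. They are combined with \eqref{eq-stat} in Subsection~\ref{ssec-end}.

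\subsection{A Lyapunov Function and Its Drift}
\label{ssec-drift}

Let $c_{\bk}=\prod_ik_i!$ and
\[
V(\bX)=\sum_{\bk\in\ck}\Big[\log (X_{\bk}!)+X_{\bk}\log\frac{c_{\bk}}{r^p}\Big].
\]
Clearly $|V|\le C(r+Z)^2$, so \eqref{eq-stat} applies. (Replacing $\log n!$ by $n\log n-n$ turns $V$ into a multiple of the function $L^{(a)}$ of \cite{SZ15,SZ21}, with $a=r^{p-1}$.)

\begin{lem}\label{lem-drift}
On $\ct$ we have $AV\le-D+Cr^q\log r$.
\end{lem}

\begin{proof}
Fix a state in $\ct$; all quantities below are evaluated at this state. For an edge $(\bk,i)$, abbreviate the rates \eqref{eq-rates} to $v$ and $w$, and put
\[
v^+=\mu_i\theta_i(X_{\bk-\be_i}+1),\qquad w^+=\mu_ik_i(X_{\bk}+1).
\]
Suppose first that $\bk\ne\be_i$. Since $c_{\bk}=k_ic_{\bk-\be_i}$, a jump along the edge changes $V$ by exactly
\begin{align*}
\log\frac{k_i(X_{\bk}+1)}{X_{\bk-\be_i}}&=\log\frac{w^+}{v}+\log\theta_i&&\text{for an arrival (possible if $v>0$)},\\
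\log\frac{X_{\bk-\be_i}+1}{k_iX_{\bk}}&=\log\frac{v^+}{w}-\log\theta_i&&\text{for a departure (possible if $w>0$)}.
\end{align*}
If $\bk=\be_i$, the changes are $\log((X_{\be_i}+1)/r^p)$ and $\log(r^p/X_{\be_i})$. By \eqref{eq-zero}, they are given by the same two formulas up to an error $O(r^{q-1})$. The total jump rate is $O(r)$, so these errors contribute $O(r^q)$ to the drift. Summing over the edges and using \eqref{eq-totals}, we get
\begin{equation}\label{eq-AV}
AV=\sum_{(\bk,i)\in\cm}\Big[v\log\frac{w^+}{v}+w\log\frac{v^+}{w}\Big]
+\sum_i\mu_i(\rho_ir-Y_i)\log\theta_i+O(r^q),
\end{equation}
where a term with zero rate is read as $0$. The second sum is $O(r^q\log r)$, by \eqref{eq-theta} and the definition of $\ct$.

For the first sum, the bound $\log u\le2(\sqrt u-1)$ gives
\begin{equation}\label{eq-hell}
s\log\frac ts\le t-s-\big(\sqrt t-\sqrt s\big)^2,\qquad s\ge0,\ t>0.
\end{equation}
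Apply this to both terms of a bracket in \eqref{eq-AV}, and discard the second square. The bracket is at most
\[
(w^+-v)+(v^+-w)-\big(\sqrt{w^+}-\sqrt v\big)^2
=\mu_i(k_i+\theta_i)-\big(\sqrt{w^+}-\sqrt v\big)^2.
\]
The squares add up to $D$, and $\mu_i(k_i+\theta_i)=O(r^{1-p})=O(r^q)$ by \eqref{eq-theta}.
\end{proof}

\subsection{Nearly Balanced States Are Nearly Optimal}
\label{ssec-opt}

Let $\cg=\{\bX\in\ct:\ D(\bX)\le r^p/\log r\}$, and write $\bx=\bX/r$.

\begin{lem}\label{lem-opt}
On $\cg$ we have $\sum_{\bk\in\ck}x_{\bk}\le L^*+C/\log r$.
\end{lem}

\begin{proof}
We first show, by induction on $\sum_ik_i$, that states in $\cg$ have the approximate product form
\begin{equation}\label{eq-prod}
X_{\bk}\sim P_{\bk}:=\frac{r^p}{c_{\bk}}\prod_j\theta_j^{k_j},\qquad \bk\in\bar\ck.
\end{equation}
Note that $P_{\bk}\ge r^p/C$, by the lower bound in \eqref{eq-theta}. The case $\bk=\bZero$ follows from \eqref{eq-zero}. For $\bk\ne\bZero$, choose $i$ with $k_i\ge1$. The induction hypothesis gives
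$\theta_iX_{\bk-\be_i}\sim\theta_iP_{\bk-\be_i}=k_iP_{\bk}$.
Since $D=o(r^p)$,
\[
\sqrt{k_i(X_{\bk}+1)}=\sqrt{\theta_iX_{\bk-\be_i}}+o(r^{p/2})\sim\sqrt{k_iP_{\bk}}.
\]
Thus $X_{\bk}+1\sim P_{\bk}$. As $P_{\bk}\to\infty$, this proves \eqref{eq-prod}.

Now put $b=(1-p)\log r$ and $\eta_i=(\log\theta_i)/b$. By \eqref{eq-theta}, $\eta_i=O(1)$. Taking logarithms in \eqref{eq-prod} gives
\[
\bk\cdot\bbeta=1+\frac{\log x_{\bk}+O(1)}{b},\qquad\bk\in\ck.
\]
Because $0<x_{\bk}\le2$, the quantity $\log x_{\bk}$ is bounded above, and $x_{\bk}\log x_{\bk}$ is bounded. Hence
\begin{equation}\label{eq-dual}
\bk\cdot\bbeta\le1+C/b\qquad\text{and}\qquad x_{\bk}=(\bk\cdot\bbeta)\,x_{\bk}+O(1/b).
\end{equation}
These are approximate versions of dual feasibility and complementary slackness. Take any $\bx^*\in\cx^*$. For each $i$, the sums $\sum_{\bk}k_ix_{\bk}=Y_i/r$ and $\sum_{\bk}k_ix^*_{\bk}=\rho_i$ differ by at most $r^{q-1}=O(1/b)$. Together with \eqref{eq-dual}, this gives
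\[
\sum_{\bk\in\ck}x_{\bk}
=\sum_{\bk\in\ck}(\bk\cdot\bbeta)\,x_{\bk}+O(1/b)
=\sum_{\bk\in\ck}(\bk\cdot\bbeta)\,x^*_{\bk}+O(1/b)
\le L^*+C/b.\qedhere
\]
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm-main}}
\label{ssec-end}

By \eqref{eq-stat} and \eqref{eq-tail}, $\E[AV;\ct]=-\E[AV;\ct^c]\to0$. Lemma~\ref{lem-drift} therefore gives $\E[D;\ct]\le Cr^q\log r$. By Markov's inequality,
\begin{equation}\label{eq-bad}
\pr(\ct\setminus\cg)\le Cr^{q-p}(\log r)^2.
\end{equation}
Since $q<p$ and $\pr(\ct)\to1$, we conclude that $\pr(\cg)\to1$.

Consider any sequence of states $\bX^r\in\cg$ with $r\to\infty$. The points $\bX^r/r$ are bounded. Each of their limit points lies in $\cx$ by the definition of $\ct$, and hence in $\cx^*$ by Lemma~\ref{lem-opt}. So $d(\bX/r,\cx^*)\to0$ uniformly on $\cg$, which proves \eqref{eq-main}.

The lower bound in \eqref{eq-mean} was noted in Section~\ref{sec-model}. For the upper bound, the number of occupied servers is at most $rL^*+Cr/\log r$ on $\cg$, at most $2r$ on $\ct\setminus\cg$, and at most $Z$ on $\ct^c$. By \eqref{eq-bad} and \eqref{eq-tail}, the last two sets contribute $o(r/\log r)$ to its mean. \qed

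\section{Discussion}
\label{sec-disc}

The condition $p>1/2$ comes from a single comparison. In a nearly balanced state every edge carries a flow of order at least $r^p$, so Lemma~\ref{lem-opt} tolerates an imbalance $o(r^p)$. The error in Lemma~\ref{lem-drift} has two sources. The discreteness of the counts contributes $O(r^{1-p})$, and the fluctuations of the $Y_i$ contribute slightly more than $r^{1/2}$. Both bounds fall below $r^p$ when $p>1/2$, and neither does otherwise.

Stolyar and Zhong expect \eqref{eq-main} to hold for every $p\in(0,1)$ \cite{SZ21}, and they conjecture asymptotic optimality even with no zero-servers at all \cite{SZ15}. The present argument does not settle the range $p\le1/2$ or the latter conjecture.

\end{document}
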